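\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{Intervals in subset sums and the multiplication table problem for bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that if a graph of bounded chromatic number has $m$ edges and each of its complete bipartite subgraphs has $o(m)$ edges, then it has an induced subgraph with exactly $t$ edges for every $t\le(1-o(1))m$. This strengthens a theorem of Long and Ploscaru on bipartite Ramsey graphs. As an application, we determine the order of magnitude in the multiplication table problem for bipartite graphs: the induced subgraphs of any bipartite graph with $m$ edges have $\Omega(m/((\log m)^{\delta}(\log\log m)^{3/2}))$ distinct sizes, where $\delta=0.086\ldots$ is the Erd\H{o}s--Tenenbaum--Ford constant. This improves the bound $\Omega(m/(\log m)^{12})$ of Narayanan, Sahasrabudhe and Tomon and proves their conjecture up to a constant factor. We also show that any bipartite graph within a constant factor of this bound is complete bipartite, up to isolated vertices and boundedly many edges.
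\end{abstract}

\section{Introduction}

How few different sizes can the induced subgraphs of a bipartite graph with $m$ edges have? Here the size of a graph is its number of edges, and we write $\M(G)$ for the set of sizes of the induced subgraphs of $G$. The non-zero elements of $\M(K_{n,n})$ are the entries of the $n\times n$ multiplication table, so this question, which was raised by Narayanan, Sahasrabudhe and Tomon~\cite{NST}, extends the multiplication table problem of Erd\H{o}s~\cite{E55}. Put
\[
L(x)=(\log x)^{\delta}(\log\log x)^{3/2},\qquad \delta=1-\frac{1+\log\log 2}{\log 2}=0.086\ldots.
\]
When $m$ is a large square, the minimum $M(m)$ of $|\M(G)|$ over bipartite graphs with $m$ edges is known to satisfy
\[
\frac{m}{(\log m)^{12}}\ll M(m)\ll\frac{m}{L(m)},
\]
where the lower bound is from~\cite{NST} and the upper bound is Ford's estimate~\cite{Ford} for the multiplication table. We close this gap by showing that $M(m)\gg m/L(m)$ for all large $m$.

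The bound comes from a theorem saying that, in the absence of a large complete bipartite subgraph, almost every size occurs. Its proof adapts the method that Conlon, Fox and Pham~\cite{CFP} developed to find homogeneous progressions in subset sums. We discuss that theorem first and then return to the multiplication table.

\subsection{Intervals of sizes and intervals of subset sums}

Erd\H{o}s and McKay conjectured that if an $n$-vertex graph $G$ has no clique or independent set of order $C\log n$, then $\M(G)$ contains every integer up to $cn^2$, where $c>0$ depends only on $C$. This was proved in a strong form by Kwan, Sah, Sauermann and Sawhney~\cite{KSSS}. The bipartite counterpart is the following.

\begin{thm}[Long--Ploscaru \cite{LP}]\label{thm:LP}
For every $C$, there is $c>0$ such that the following holds for large $n$. If $G$ is a bipartite graph with parts of order $n$ and neither $G$ nor its bipartite complement contains $K_{s,s}$ with $s\ge C\log n$, then $\M(G)$ contains every integer in $[0,cn^2]$.
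\end{thm}

Let $B(G)$ be the largest number of edges in a complete bipartite subgraph of $G$. The graphs in Theorem~\ref{thm:LP} have $\Omega(n^2)$ edges, while $B(G)=O(n\log n)$. Our main result shows that it is enough for $B(G)$ to be a small fraction of the number of edges, whatever the density and the degrees of $G$ may be.

\begin{thm}\label{thm:interval}
For every $\epsilon>0$ and every positive integer $r$, there is $\eta>0$ such that if $G$ is an $r$-colorable graph with $m$ edges and $B(G)\le\eta m$, then $\M(G)$ contains every integer in $[0,(1-\epsilon)m]$.
\end{thm}

The graph $K_{n,n}$ shows that some condition on $B(G)$ is needed. One also cannot take $\epsilon=0$, since $m-1\notin\M(G)$ whenever $G$ has minimum degree at least two.

Subset sums enter as follows. Write $\Sigma(A)$ for the set of sums of subsequences of a sequence $A$. If $X$ is an independent set, $Y'$ is disjoint from $X$ and $A$ is the sequence of degrees of the vertices of $X$ into $Y'$, then
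\begin{equation}\label{eq:link}
e(Y')+\Sigma(A)\subseteq\M(G).
\end{equation}
This observation is also the starting point of~\cite{NST,LP}. We therefore want a choice of $Y'$ for which $\Sigma(A)$ contains a long interval.

The main idea of~\cite{CFP} is that the subset sums of a few well-chosen terms are about as numerous as the elements of a multifold sumset, and that adding boundedly many such sets of subset sums produces a progression. The structure theorem proved there concerns sets rather than sequences and discards a logarithmic factor more terms than it uses. We need repeated terms and can only afford constant factors, so we prove the following version.

\begin{thm}\label{thm:sums}
For every positive integer $k$ and every $\alpha>0$, there is $C$ such that the following holds for all positive integers $h$ and $w$. Suppose that a sequence $A$ contains at least $Ch$ disjoint $k$-tuples $(a_1,\dots,a_k)$ of integers in $[0,w]$, each satisfying
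\[
\gcd(a_1,\dots,a_k)=1\qquad\text{and}\qquad |h\{0,a_1,\dots,a_k\}|\ge\alpha hw.
\]
Then $\Sigma(A)$ contains an interval of length $hw$.
\end{thm}

In the language of~\cite{CFP}, the second condition says that each tuple is already one-dimensional at scale $h$. The proof of Theorem~\ref{thm:interval} arranges this for tuples of degrees, in the following steps:
\begin{enumerate}
\item We find an independent set $X$ of vertices of degree at most $2\sqrt m$ which meets a constant fraction of the edges.
\item Using the bound on $B(G)$, we find many disjoint pairs or triples in $X$ whose neighborhoods are far from satisfying any linear relation.
\item We choose $Y'$ at random and show that a constant fraction of these tuples have degrees into $Y'$ which satisfy the hypotheses of Theorem~\ref{thm:sums}.
\item Theorem~\ref{thm:sums} gives an interval at least as long as every degree in $X$, which the other vertices of $X$ then extend.
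\end{enumerate}
Pairs are enough when $|X|$ is much larger than the degrees. When the two are comparable, the degrees could lie in a small two-dimensional progression whose subset sums miss most integers. The triples are there to exclude this.

\subsection{The multiplication table problem}

Erd\H{o}s~\cite{E55} showed that the $n\times n$ multiplication table has $o(n^2)$ distinct entries and later~\cite{E60} identified the exponent $\delta$. After further work of Tenenbaum~\cite{Ten}, Ford~\cite{Ford} proved that the number of entries has order $n^2/L(n^2)$. Narayanan, Sahasrabudhe and Tomon~\cite{NST} conjectured that $K_{n,n}$ minimizes $|\M(G)|$ among bipartite graphs with $n^2$ edges. We are not aware of any improvement on their bound $M(m)\gg m/(\log m)^{12}$ for general bipartite graphs. Theorem~\ref{thm:interval} gives the conjectured order of magnitude.

\begin{thm}\label{thm:order}
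For every positive integer $r$, there is $c>0$ such that every $r$-colorable graph $G$ with $m\ge16$ edges satisfies $|\M(G)|\ge cm/L(m)$. In particular, $M(n^2)=\Theta(|\M(K_{n,n})|)$.
\end{thm}

We can also describe the bipartite graphs for which this is close to tight.

\begin{thm}\label{thm:stability}
For every $K$, there is $k$ such that if $G$ is a bipartite graph with $m\ge16$ edges and $|\M(G)|\le Km/L(m)$, then $G$ can be turned into a complete bipartite graph together with isolated vertices by adding or deleting at most $k$ edges.
\end{thm}

We do not prove the conjecture in its exact form $M(n^2)=|\M(K_{n,n})|$. By Theorem~\ref{thm:stability}, any counterexample is within an absolute constant number of edges of some $K_{a,b}$. What remains is therefore a comparison between multiplication tables of different shapes, at a precision finer than their order of magnitude.

\subsection*{Notation}

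We write $[a]=\{1,\dots,a\}$ and $[a]\cdot[b]=\{uv:u\in[a],v\in[b]\}$. An interval of length $D$ is a set of $D+1$ consecutive integers, and $hA$ is the $h$-fold sumset of $A$. In a graph, $N(x)$ and $d(x)$ are the neighborhood and degree of $x$, $e(U)$ is the number of edges inside $U$ and $d(X)=\sum_{x\in X}d(x)$. Stars are complete bipartite, so the maximum degree $\Delta(G)$ is at most $B(G)$. Since $B(G)\ge1$ when $m\ge1$, the hypothesis $B(G)\le\eta m$ forces $m$ to be large when $\eta$ is small. Logarithms are natural unless a base is shown, and rounding is suppressed where it makes no difference.

\section{Multifold sumsets and intervals}

This section concerns sequences of integers only. Subsection~\ref{subsec:prelim} collects three tools, Subsection~\ref{subsec:growing} proves Theorem~\ref{thm:sums} and Subsection~\ref{subsec:tuples} derives the two special cases that we apply to graphs.

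\subsection{Preliminaries}\label{subsec:prelim}

The first tool turns dense sets into intervals.

\begin{lem}[Lev \cite{Lev}]\label{lem:Lev}
Let $n\ge3$, $q\ge1$ and $\ell\ge\max(1,2\lceil(q-1)/(n-2)\rceil)$ be integers. Let $S_1,\dots,S_\ell\subseteq[0,q]$ be sets of at least $n$ integers, none of which lies in an arithmetic progression with difference larger than one. Then $S_1+\dots+S_\ell$ contains an interval of length $\ell(n-1)$.
\end{lem}

The second is the link between multifold sumsets and the growth of subset sums that drives~\cite{CFP}. It has its roots in work of Erd\H{o}s and Heilbronn~\cite{EH} and Olson~\cite{Ols}.

\begin{lem}[Conlon--Fox--Pham \cite{CFP}]\label{lem:grow}
If $S$ and $A$ are finite non-empty sets of integers with $|jA|\ge2|S|$, then $|(S+a)\setminus S|\ge|S|/(2j)$ for some $a\in A$.
\end{lem}

\begin{proof}
The function $f(a)=|(S+a)\setminus S|$ is subadditive. If $f<|S|/(2j)$ on $A$, then $f<|S|/2$ on $jA$. Each element of $jA$ is then a difference of two elements of $S$ in more than $|S|/2$ ways, so $|jA|<2|S|$.
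\end{proof}

The third extends an interval once it has been found.

\begin{lem}\label{lem:extend}
Let $A$ be a sequence of integers in $[0,D]$ with sum $\sigma$ and let $A_0$ be a subsequence with sum $\rho$. If $\Sigma(A_0)$ contains an interval of length $D$, then $\Sigma(A)$ contains every integer in $[\rho,\sigma-\rho]$.
\end{lem}

\begin{proof}
The interval starts at some $u\in[0,\rho]$. Adding a further term $a\le D$ to the sequence moves its right endpoint by $a$. Hence $\Sigma(A)$ contains every integer in $[u,u+D+\sigma-\rho]$.
\end{proof}

\subsection{From multifold sumsets to subset sums}\label{subsec:growing}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
All implied constants in this proof depend only on $k$ and $\alpha$. Let $\bar a=\{0,a_1,\dots,a_k\}$ come from one of the tuples and let $1\le j\le h$. An element of $h\bar a$ has the form $\sum n_ia_i$ with $0\le n_i\le h$. Divide each $n_i$ by $\lceil j/k\rceil$. The remainders add up to less than $j$ and the quotients are at most $kh/j$. Thus $h\bar a$ is covered by $(2kh/j)^k$ translates of $j\bar a$, which gives
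\begin{equation}\label{eq:jfold}
|j\bar a|\ge2s(j/h)^k,\qquad\text{where } s=\tfrac12\alpha(2k)^{-k}hw.
\end{equation}
Note that $s\le|h\bar a|\le(h+1)^k\le2^{kh}$.

We now build a set $S$ of subset sums greedily, beginning with the subset sums of two of the tuples. This set has at least three elements, contains $0$ and has greatest common divisor $1$. In particular, neither it nor any superset lies in a progression with difference larger than one.

Suppose that $2^{-i-1}s<|S|\le2^{-i}s$ for some integer $i\ge0$ and put $j=\lceil2^{-i/k}h\rceil$. By \eqref{eq:jfold} and Lemma~\ref{lem:grow}, any unused tuple has a term $a$ with
\[
|S\cup(S+a)|\ge\left(1+\frac1{2j}\right)|S|.
\]
We replace $S$ by $S\cup(S+a)$ and discard the tuple. As $(1+1/(2j))^{2j}\ge2$, each value of $i$ accounts for at most $2j$ steps. Therefore, $|S|$ exceeds $s$ after at most
\[
\sum_{i=0}^{kh}\left(2^{1-i/k}h+2\right)=O(h)
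\]
steps. At that point, $S\subseteq[0,q]$ with $q=O(hw)$ and $|S|\ge n:=\max(3,\lceil s\rceil)$.

Since $n-2\ge s/3\gg hw$, there is $\ell=O(1)$ with $\ell\ge2\lceil(q-1)/(n-2)\rceil$ and $\ell(n-1)\ge hw$. If $C$ is large enough, we can run the construction $\ell$ times on disjoint families of tuples. The sum of the resulting sets lies in $\Sigma(A)$, and Lemma~\ref{lem:Lev} completes the proof.
\end{proof}

\subsection{Pairs and triples}\label{subsec:tuples}

Our first consequence belongs to a familiar family of statements about dense subset sums (see, for example, \cite{BW,CFP21}). The absence of logarithmic factors will be important.

\begin{cor}\label{cor:pairs}
There is an absolute constant $C_0$ such that if $D$ is a positive integer and $A$ contains $C_0D$ disjoint pairs of coprime integers in $[0,D]$, then $\Sigma(A)$ contains an interval of length $D$.
\end{cor}

\begin{proof}
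Assign each pair to the power of two $w<2D$ for which its larger term lies in $(w/2,w]$, and put $h_w=2w+\lceil D/w\rceil$. Then $\sum_wh_w\le11D$, so some $w$ receives at least $C_0h/11$ pairs, where $h=h_w$. If $a\le b$ is one of these pairs, then the numbers $ia+jb$ with $0\le i<b$ and $0\le j\le h/2$ are distinct elements of $h\{0,a,b\}$. There are at least $hw/4$ of them. Since $hw\ge D$, the result follows from Theorem~\ref{thm:sums} with $k=2$ and $\alpha=1/4$.
\end{proof}

Call $a\in\Z^3$ \emph{$R$-free} if $n\cdot a\ne0$ for all non-zero $n\in\Z^3$ with $\|n\|_\infty\le R$. For such triples, a much smaller supply suffices. The proof uses the connection between the Frobenius problem and covering radii, as in Kannan~\cite{Kan}.

\begin{cor}\label{cor:triples}
For all $\gamma,\kappa>0$, there is $R$ such that the following holds for all sufficiently large $w$. If $A$ contains $\gamma w$ disjoint $R$-free triples of integers in $[0,w]$, each with greatest common divisor $1$ and largest term at least $\kappa w$, then $\Sigma(A)$ contains an interval of length $w$.
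\end{cor}

\begin{proof}
Let $a$ be one of the triples and let $\sigma=a_1+a_2+a_3\ge\kappa w$. The lattice $\Lambda=\{n\in\Z^3:n\cdot a=0\}$ has determinant $\|a\|_2\le\sqrt3w$. By Minkowski's second theorem, its Euclidean successive minima satisfy $\lambda_1\lambda_2\le3w$. As $\lambda_1>R$, every point of the plane spanned by $\Lambda$ is within distance $\lambda_2\le3w/R$ of $\Lambda$.

Put $h=\lceil36w/R\rceil$ and let $v$ be an integer in $[h\sigma/8,h\sigma/4]$. The plane $\{x:x\cdot a=v\}$ contains the point $(v/\sigma)(1,1,1)$ and, since $a$ is primitive, a coset of $\Lambda$ in $\Z^3$. It therefore has an integer point within distance $h/12$ of $(v/\sigma)(1,1,1)$. The coordinates of this point lie in $[0,h/3]$, so $v\in h\{0,a_1,a_2,a_3\}$. Thus, this sumset has at least $\kappa hw/10$ elements when $w$ is large.

Let $C$ be the constant from Theorem~\ref{thm:sums} with $k=3$ and $\alpha=\kappa/10$. If $R\ge37C/\gamma$ and $w\ge R$, then $Ch\le\gamma w$ and the theorem applies.
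\end{proof}

\section{Degrees into a random set}

Here we produce tuples of vertices whose degrees into a random set are likely to meet the conditions of Corollary~\ref{cor:pairs} or Corollary~\ref{cor:triples}.

\subsection{Coprime degrees}

\begin{lem}\label{lem:gcd}
For every $0<p\le1/2$, there is $c(p)>0$ such that the following holds. Let $N_1$ and $N_2$ be distinct non-empty subsets of a finite set $Y$, and form $Y'$ by deleting each element of $Y$ independently with probability $p$. Then $|N_1\cap Y'|$ and $|N_2\cap Y'|$ are coprime with probability at least $c(p)$.
\end{lem}

\begin{proof}
Let $Z_0$, $Z_1$ and $Z_2$ count the elements of $Y'$ in $N_1\cap N_2$, $N_1\setminus N_2$ and $N_2\setminus N_1$, and let $n$ be the order of the largest of these three sets. With probability at least $p^{3n}$, the only element of $Y'$ in $N_1\cup N_2$ is a prescribed element of $N_1\triangle N_2$, in which case the two numbers are $0$ and $1$. We may therefore assume that $n$ is large in terms of $p$.

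The binomial distribution is unimodal and, with $k$ trials, each of its values has probability $O_p(k^{-1/2})$. Hence, if $Z$ has this distribution, then
\begin{equation}\label{eq:equi}
\Prob(Z\equiv a\bmod j)=1/j+O_p(k^{-1/2})
\end{equation}
uniformly in $a$ and $j$.

Let $Z$ be the variable $Z_i$ belonging to the largest set. We can write
\[
\gcd(Z_0+Z_1,Z_0+Z_2)=\gcd(U,Z+U'),
\]
where $U$ and $U'$ depend only on the other two variables. Indeed, for $i=0,1,2$, we may take $(U,U')$ to be $(Z_1-Z_2,Z_1)$, $(Z_0+Z_2,Z_0)$ and $(Z_0+Z_1,Z_0)$, respectively. In each case, $U$ is a signed sum of $k$ independent indicator variables with $1\le k\le2n$, so $\Prob(U\ne0)\ge p$.

Applying \eqref{eq:equi} to the binomial in $U$ with more trials and summing over primes $\ell$, we find that
\[
\E\Big[1_{U\ne0}\sum_{\ell\mid U}\frac1\ell\Big]\le\sum_{\ell\le k}\frac1\ell\left(\frac1\ell+O_p(k^{-1/2})\right)=O_p(1).
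\]
Since $\varphi(u)/u\ge\exp(-2\sum_{\ell\mid u}1/\ell)$, Markov's inequality gives $c'=c'(p)>0$ such that, with probability at least $p/2$, we have $U\ne0$ and $\varphi(|U|)/|U|\ge c'$.

Condition on values of $U$ and $U'$ for which this holds. The number $U$ has $O(n^{1/4})$ divisors, so M\"obius inversion and \eqref{eq:equi} show that $Z+U'$ is coprime to $U$ with probability $\varphi(|U|)/|U|+O_p(n^{-1/4})\ge c'/2$.
\end{proof}

We will repeatedly combine this with the following consequence of Markov's inequality: if each of $n$ events has probability at least $c$, then, with probability at least $c/2$, at least $cn/2$ of them occur.

\subsection{Preprocessing}

\begin{defn}
A triple of vertices $(x_1,x_2,x_3)$ in a graph $G$ is \emph{$T$-independent} if, for each $i$, we have $|N(x_i)\triangle S|\ge T$ for every $S$ in the Boolean algebra of subsets of $V(G)$ generated by the sets $N(x_j)$ with $j<i$.
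\end{defn}

\begin{lem}\label{lem:support}
If $(x_1,x_2,x_3)$ is $T$-independent and $n\in\Z^3$ is non-zero, then the function $\sum_in_i1_{N(x_i)}$ is non-zero at $T$ or more vertices.
\end{lem}

\begin{proof}
Let $i$ be the last index with $n_i\ne0$. The set $N(x_i)$ cuts each atom of the algebra generated by the earlier neighborhoods into two parts, one of which may be empty. The function is constant on each part, and the two constants differ by $n_i$. Its support is thus at least as large as the union of the smaller parts. The order of this union is the least value of $|N(x_i)\triangle S|$ over $S$ in the algebra.
\end{proof}

The next lemma is where we use the absence of large complete bipartite subgraphs.

\begin{lem}\label{lem:pre}
For all $\lambda,\theta\in(0,1)$ and $T\ge1$, there is $\eta>0$ such that the following holds. Let $G$ be a graph with $m$ edges and $B(G)\le\eta m$, and let $X_0$ be an independent set of vertices of degree at most $2\sqrt m$ with $d(X_0)\ge\lambda m$. Then there is $X\subseteq X_0$ with $d(X)\ge\lambda m/2$ for which one of the following holds:
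\begin{enumerate}
\item[(i)] All degrees in $X$ lie in $[1,\theta\sqrt m]$ and $X$ contains $\lambda\sqrt m/(8\theta)$ disjoint pairs of vertices with distinct neighborhoods.
\item[(ii)] All degrees in $X$ lie in $[\theta\sqrt m,2\sqrt m]$ and $X$ contains $\lambda\sqrt m/20$ disjoint $T$-independent triples.
\end{enumerate}
\end{lem}

\begin{proof}
For one of the two ranges of degrees, the set $X$ of vertices in $X_0$ with degree in that range satisfies $d(X)\ge\lambda m/2$.

If it is the first range, take a maximal family of disjoint pairs with distinct neighborhoods. The remaining vertices of $X$ all have the same neighborhood, so their degrees add up to at most $B(G)\le\lambda m/4$. The pairs account for at least $\lambda m/4$ edges and each accounts for at most $2\theta\sqrt m$, which gives (i).

Suppose now that it is the second range, so that $|X|\ge\lambda\sqrt m/4$. We claim that, for any set $S$, at most $\lambda\sqrt m/200$ vertices $x\in X$ satisfy $|N(x)\triangle S|<T$. If there were more, then $|S|\ge\theta\sqrt m/2$. Choose a uniformly random subset of $S$ of order $\lfloor|S|/(2T)\rfloor\ge\theta\sqrt m/(8T)$. Each of these vertices is adjacent to the whole subset with probability at least $1/2$. Hence, $B(G)\ge\lambda\theta m/(3200T)$, which is false for small $\eta$.

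We may now choose the triples one vertex at a time. While fewer than $\lambda\sqrt m/20$ triples are complete, more than $\lambda\sqrt m/10$ vertices lie outside them. The algebra relevant to the next vertex has at most $16$ members, and together they rule out at most $16\lambda\sqrt m/200<\lambda\sqrt m/10$ vertices, including those already in the current triple. This proves (ii).
\end{proof}

A suitable set $X_0$ is easy to find. Fewer than $\sqrt m$ vertices have degree larger than $2\sqrt m$, and they span fewer than $m/2$ edges. Therefore,
\begin{equation}\label{eq:low}
\text{in any proper $r$-coloring, some color class contains such an $X_0$ with $\lambda=1/(2r)$.}
\end{equation}

\section{Proof of Theorem~\ref{thm:interval}}

We treat sizes close to $m$ and sizes much smaller than $m$ separately. For the former, $Y'$ omits only a small fraction of the vertices. For the latter, $Y'$ is sparse, which makes the degrees small enough for pairs to suffice. The sizes in between are reached by passing to an induced subgraph.

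\begin{lem}\label{lem:large}
For every $r$ and every $0<\epsilon\le1/(10r)$, there is $\eta>0$ such that if $G$ is an $r$-colorable graph with $m$ edges and $B(G)\le\eta m$, then $\M(G)$ contains every integer in $[(1-2\epsilon)m,(1-\epsilon)m]$.
\end{lem}

\begin{proof}
Let $\lambda=1/(2r)$, $p=\epsilon/8$ and $c=c(p)$. Choose $\theta\in(0,1)$ so that $c\lambda/(16\theta)\ge C_0\theta$ and $2C_0\theta^2\le\epsilon/4$. Put $\gamma=\min(c\lambda/160,\epsilon/48)$ and $\kappa=\theta/4$, and let $R$ be given by Corollary~\ref{cor:triples}. Finally, take $T$ large and then $\eta$ small in terms of all previous parameters.

Let $X$ be given by \eqref{eq:low} and Lemma~\ref{lem:pre}, and let $Y=V(G)\setminus X$. Form $Y'$ by deleting each vertex of $Y$ independently with probability $p$, and let $A$ be the sequence of degrees $d'(x)=|N(x)\cap Y'|$ with $x\in X$. Put $D=\theta\sqrt m$ in case (i) and $D=2\sqrt m$ in case (ii), so that every term of $A$ is at most $D$.

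\begin{claim}\label{claim:reservoir}
With probability at least $c/4$, there is a subsequence $A_0$ of $A$ with sum at most $\epsilon m/4$ such that $\Sigma(A_0)$ contains an interval of length $D$.
\end{claim}

\noindent\emph{Proof of Claim.}
In case (i), Lemma~\ref{lem:gcd} shows that, with probability at least $c/2$, at least $c\lambda\sqrt m/(16\theta)\ge C_0D$ of the pairs have coprime degrees. Let $A_0$ consist of $C_0D$ of them. Its sum is at most $2C_0D^2\le\epsilon m/4$, and Corollary~\ref{cor:pairs} applies.

In case (ii), fix one of the triples. By Lemma~\ref{lem:gcd}, the degrees $d'(x_1)$ and $d'(x_2)$ are coprime with probability at least $c$. For each non-zero $n\in\Z^3$, Lemma~\ref{lem:support} shows that $\sum_in_id'(x_i)$ is a linear form in the indicators of $Y'$ with at least $T$ non-zero coefficients. Each indicator may be generated by tossing a fair coin with probability $2p$ and setting it to $1$ otherwise. The Erd\H{o}s--Littlewood--Offord inequality~\cite{E45} then shows that the form vanishes with probability $O((pT)^{-1/2})$. By a union bound, the triple of degrees fails to be $R$-free with probability at most $c/4$. By Chebyshev's inequality, $d'(x_1)<\theta\sqrt m/2=\kappa D$ with probability at most $c/4$.

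Each triple therefore meets the conditions of Corollary~\ref{cor:triples}, with $w=D$, with probability at least $c/2$. So, with probability at least $c/4$, at least $c\lambda\sqrt m/80\ge\gamma D$ triples do. Let $A_0$ consist of $\gamma D$ of them. Its sum is at most $3\gamma D^2\le\epsilon m/4$, and the corollary gives the interval. \qed

\vspace{3mm}

The random variable $d(Y\setminus Y')$ has mean at most $2pm=\epsilon m/4$ and variance at most $2pm\Delta(G)\le2p\eta m^2$. It thus exceeds $\epsilon m/2$ with probability at most $4\eta/\epsilon<c/4$. Fix $Y'$ for which it does not and for which the conclusion of Claim~\ref{claim:reservoir} holds. Then
\[
e(X\cup Y')\ge(1-\epsilon/2)m\qquad\text{and}\qquad e(Y')\le m-d(X)\le\left(1-\frac1{4r}\right)m.
\]
By \eqref{eq:link} and Lemma~\ref{lem:extend}, $\M(G)$ contains every integer between $e(Y')+\epsilon m/4$ and $e(X\cup Y')-\epsilon m/4$. Since $\epsilon\le1/(10r)$, this includes the required range.
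\end{proof}

\begin{lem}\label{lem:small}
There are absolute constants $\beta,\eta>0$ such that if $G$ is a bipartite graph with $m$ edges and $B(G)\le\eta m$, then $\M(G)$ contains every integer in $[0,\beta m]$.
\end{lem}

\begin{proof}
Let $c=c(1/2)\le1$ and $K=1000/c$. We take $\theta$, $1/T$ and $\beta$ small in terms of $c$ and $C_0$, and then $\eta$ smaller still. Fix an integer $0\le t\le\beta m$. Stars in $G$ are induced, so we may assume that $t>\Delta:=\Delta(G)$. Put $q=Kt/m\le K\beta\le1/2$.

By \eqref{eq:low}, one side of $G$ contains a set $X_0$ of vertices of degree at most $2\sqrt m$ with $d(X_0)\ge m/4$. Let $Y_1$ contain each vertex of the other side independently with probability $q$, and write $d_1(x)=|N(x)\cap Y_1|$.

If $qd(x)\le1$, then $\Prob(d_1(x)=1)\ge qd(x)/4$. Suppose that the degrees of such vertices in $X_0$ add up to at least $m/8$. Then, for some $Y_1$, at least $qm/32\ge t$ vertices have $d_1(x)=1$, so $t\in\M(G)$.

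We may therefore apply Lemma~\ref{lem:pre}, with $\lambda=1/8$, to the vertices of $X_0$ with $qd(x)>1$. We obtain a set $X$ with $W:=d(X)\ge m/16$, all of whose degrees lie in $(1/q,D]$. It contains $n$ disjoint pairs $(x,x')$ with $|N(x)\setminus N(x')|\ge T'$, where either
\begin{equation}\label{eq:two}
D=\theta\sqrt m,\quad n\ge\frac{D}{64\theta^2},\quad T'=1\qquad\text{or}\qquad D=2\sqrt m,\quad n\ge\frac D{320},\quad T'=\frac T2.
\end{equation}
In the second case, the pairs are the first two vertices of the triples, suitably ordered.

Put $\pi=\min(1,qT')$ and $D'=1000qD$. Call a pair \emph{useful} if $N(x)\cap Y_1$ and $N(x')\cap Y_1$ are distinct, non-empty and of order at most $D'$. Let $\mathcal G$ be the event that
\begin{equation}\label{eq:G}
\sum_{z\in X}d_1(z)\ge\frac{qW}2\qquad\text{and}\qquad\sum_{z\in X:\,d_1(z)>D'}d_1(z)\le\frac{qW}4.
\end{equation}

\begin{claim}\label{claim:useful}
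For each pair, the probability that it is useful and $\mathcal G$ holds is at least $\pi/8$.
\end{claim}

\noindent\emph{Proof of Claim.}
Let $\mathcal E$ be the event that $Y_1$ meets both $N(x)\setminus N(x')$ and $N(x')$. These sets are disjoint and $qd(x')>1$, so $\Prob(\mathcal E)\ge\pi/4$.

The sum $\sum_{z\in X}d_1(z)$ has mean $qW$ and variance at most $qW\Delta$. The first inequality in \eqref{eq:G} thus fails with probability at most $4\Delta/(qW)\le64/K$. Both this inequality and $\mathcal E$ are increasing events, so, by Harris's inequality, the same bound holds conditionally on $\mathcal E$.

Expose each of the two sets in a fixed order until the first vertex of $Y_1$ appears. This shows that, given $\mathcal E$, the set $Y_1$ is stochastically dominated by an unconditioned sample together with two more vertices. As $qd(z)>1$, it follows that, for each $z\in X$,
\[
\E[d_1(z)\mid\mathcal E]\le3qD\qquad\text{and}\qquad\E[d_1(z)^2\mid\mathcal E]\le10(qd(z))^2\le\frac{D'qd(z)}{100}.
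\]
By Markov's inequality, the conditional probability that $d_1(x)$ or $d_1(x')$ exceeds $D'$ is at most $6/1000$, and that of the second inequality in \eqref{eq:G} failing is at most $1/25$. The three failure probabilities add up to less than $1/2$. \qed

\vspace{3mm}

By Claim~\ref{claim:useful}, we can fix $Y_1$ so that $\mathcal G$ holds and at least $n\pi/8$ pairs are useful. Let $X'=\{z\in X:d_1(z)\le D'\}$. There are $m'\ge qW/4\ge Kt/64$ edges between $X'$ and $Y_1$.

Now form $Y'$ by deleting each vertex of $Y_1$ independently with probability $1/2$, and let $A$ be the sequence of degrees from $X'$ into $Y'$. By Chebyshev's inequality, the sum $\sigma$ of $A$ is at least $m'/4\ge2t$, except with probability at most $4\Delta/m'\le256/K<c/2$. By Lemma~\ref{lem:gcd}, with probability at least $c/2$, at least $cn\pi/16$ useful pairs have coprime degrees. Fix $Y'$ with both properties.

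By \eqref{eq:two}, the ratio
\[
\frac{n\pi}{qD}=\frac nD\min\left(\frac1q,T'\right)
\]
is as large as we wish when $\theta$, $1/T$ and $\beta$ are small. In particular, $cn\pi/16\ge C_0D'$. Let $A_0$ consist of $C_0D'$ coprime pairs, so that $\Sigma(A_0)$ contains an interval of length $D'$ by Corollary~\ref{cor:pairs}. For small $\beta$, the sum of $A_0$ satisfies
\[
\rho\le2C_0D'^2\le8\cdot10^6C_0K^2t^2/m\le t.
\]
Hence, $t\in[\rho,\sigma-\rho]$. Since $e(Y')=0$, Lemma~\ref{lem:extend} and \eqref{eq:link} give $t\in\M(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
We may assume that $\epsilon\le1/(10r)$. Some two color classes induce a bipartite graph with at least $m/r^2$ edges. If $\eta$ is small, Lemma~\ref{lem:small} applied to this graph gives every $t\le\beta m/r^2$.

Suppose that $\beta m/r^2\le t\le(1-\epsilon)m$, and delete the vertices of $G$ one at a time. Each deletion removes at most $\eta m\le\epsilon t$ edges, so we pass through an induced subgraph $H$ whose number of edges $m'$ lies in $[t/(1-\epsilon),t/(1-2\epsilon)]$. Since $B(H)\le\eta m\le(\eta r^2/\beta)m'$, Lemma~\ref{lem:large} applies to $H$ when $\eta$ is small. It gives $t\in\M(H)\subseteq\M(G)$.
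\end{proof}

\section{Graphs with few sizes}

It remains to prove Theorems~\ref{thm:order} and~\ref{thm:stability}. Let $H(x,y,z)$ count the positive integers up to $x$ with a divisor in $(y,z]$. Ford~\cite{Ford} proved that $H(x,y,2y)=\Theta(x/L(y))$ uniformly for $16\le y\le\sqrt x$. An integer up to $ab/2$ with a divisor in $(b/2,b]$ lies in $[a]\cdot[b]$. Together with the trivial bound $|[a]\cdot[b]|\ge a$ for $b<32$, this gives
\begin{equation}\label{eq:table}
|[a]\cdot[b]|\gg\frac{ab}{L(b+16)}\qquad\text{for all }a\ge b\ge1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Let $\eta$ be given by Theorem~\ref{thm:interval} with $\epsilon=1/2$. If $B(G)\le\eta m$, then $|\M(G)|\ge m/2$. Otherwise, take a complete bipartite subgraph with more than $\eta m$ edges and keep only the most common color on each side. This leaves an induced $K_{a,b}$ with $a\ge b$ and $ab\ge\eta m/r^2$. As $\M(G)\supseteq[a]\cdot[b]$ and $b\le\sqrt m$, the bound follows from \eqref{eq:table}.
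\end{proof}

For Theorem~\ref{thm:stability}, we need to know that the entries of a multiplication table are usually far apart. The proof follows Erd\H{o}s~\cite{E60} in counting prime factors. It uses the standard estimate~\cite{HR} that every multiplicative function $f$ with values in $[0,1]$ satisfies
\begin{equation}\label{eq:HR}
\sum_{u\le a}f(u)\ll a\exp\Big(\sum_{p\le a}\frac{f(p)-1}p\Big).
\end{equation}

\begin{lem}\label{lem:spacing}
There is an absolute constant $c>0$ such that the following holds. Let $\kappa>0$ and let $j$, $a$ and $b$ be positive integers such that $x=ab$ is sufficiently large in terms of $j$ and $\kappa$ and $a,b\ge x^\kappa$. Then
\[
|[a]\cdot[b]+\{0,1,\dots,j\}|\ge cjx/L(x).
\]
\end{lem}

\begin{proof}
Let $\mathcal P$ be the set of primes in $(j,y]$, where $y=x^{1/\log\log x}\le\min(a,b)$. Put $\ell=\sum_{p\in\mathcal P}1/p=(1+o(1))\log\log x$, and let $\omega(t)$ be the number of primes in $\mathcal P$ dividing $t$. Call $t$ \emph{rich} if $\omega(t)\ge1.4\ell$.

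We first show that few entries of the table fail to be rich. Let $z=0.7$. For fixed $u$, the function $v\mapsto z^{\omega(uv)-\omega(u)}$ is multiplicative, so \eqref{eq:HR}, applied first in $v$ and then in $u$, gives
\[
\sum_{u\le a}\sum_{v\le b}z^{\omega(uv)}\ll be^{(z-1)\ell}\sum_{u\le a}\prod_{p\in\mathcal P,\ p\mid u}ze^{(1-z)/p}\ll xe^{2(z-1)\ell}.
\]
The number of entries which are not rich is therefore $O(xz^{-1.4\ell}e^{-0.6\ell})=O(xe^{-0.1\ell})$.

Next, fix $1\le h\le j$ and let $k=\lfloor0.4\ell\rfloor$. Let $d$ and $d'$ each be a product of $k$ distinct primes from $\mathcal P$. If $d\mid t$ and $d'\mid t+h$, then $d$ and $d'$ are coprime, as all primes in $\mathcal P$ exceed $h$. Since $dd'\le y^{2k}\le x$, at most $2x/(dd')$ integers $t\le x$ have this property. Hence,
\[
\sum_{t\le x}\binom{\omega(t)}k\binom{\omega(t+h)}k\le2x\left(\frac{\ell^k}{k!}\right)^2.
\]
The number of $t\le x$ for which $t$ and $t+h$ are both rich is thus at most
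\[
2x\prod_{i=0}^{k-1}\left(1.4-\frac i\ell\right)^{-2}\le2xe^{-0.14\ell},
\]
where we used that $\int_1^{1.4}\log u\,du>0.071$.

As $\delta<0.09$, both counts are $o(x/L(x))$. By \eqref{eq:table}, the table therefore has $\Omega(x/L(x))$ entries any two of which differ by more than $j$, with an absolute implied constant. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
By increasing $k$, we may assume that $m$ is large in terms of $K$. Let $X$ and $Y$ be the sides of $G$. Since $|\M(G)|<m/2$, Theorem~\ref{thm:interval} gives $P\subseteq X$ and $Q\subseteq Y$ which span a complete bipartite graph with $|P||Q|\ge\eta m$, where $\eta>0$ is absolute. Comparing \eqref{eq:table} with the hypothesis, we see that $L(\min(|P|,|Q|)+16)\gg L(m)/K$. Hence, for some $\kappa=\kappa(K)>0$,
\[
m^\kappa\le|P|,|Q|\le m^{1-\kappa}.
\]

Let $X_1$ be the set of vertices adjacent to at least half of $Q$ and $Y_1$ the set of vertices adjacent to at least half of $P$, so that $P\subseteq X_1$ and $Q\subseteq Y_1$. Let $F$ be the symmetric difference of $G$ and the complete bipartite graph between $X_1$ and $Y_1$. An edge of $F$ is \emph{extra} if it belongs to $G$ and \emph{missing} otherwise. No edge of $F$ joins $P$ to $Q$, and every vertex is joined in $F$ to at most half of $P$ and at most half of $Q$.

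Let $j$ be large in terms of $K$, and suppose for a contradiction that $F$ has more than $16j^3$ edges. Given a set of vertices $W$, call a vertex \emph{clean} if it lies outside $W$ and has no $F$-neighbor in $W$.

\begin{claim}\label{claim:gadget}
There is a set $W$ which induces in $F$ a star or a matching with $j$ edges, all extra or all missing, such that at least a third of $P$ and a third of $Q$ are clean.
\end{claim}

\noindent\emph{Proof of Claim.}
Suppose first that some vertex has at least $j$ $F$-neighbors in $P\cup Q$, say in $Q$. Let $W$ consist of this vertex and $j$ of these neighbors. The $j$ edges have the same type because $Q\subseteq Y_1$. All of $P$ and at least half of $Q$ are clean.

Otherwise, we use that $F$ either has a vertex of degree at least $2j$ or, by a greedy choice, an induced matching with $2j$ edges. In either case, $j$ of these edges have the same type. Let $W$ be their vertex set. At most $2j+2j^2$ vertices of $P\cup Q$ fail to be clean. \qed

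\vspace{3mm}

For each $0\le z\le j$, some subset of $W$ spans exactly $z$ edges of $F$. Given $2j\le u\le|P|/3$ and $2j\le v\le|Q|/3$, add clean vertices of $P$ and $Q$ to this subset until it has exactly $u$ vertices in $X_1$ and $v$ vertices in $Y_1$. The resulting set spans $uv+z$ edges of $G$ if the edges in $W$ are extra and $uv-z$ edges if they are missing.

Thus, $\M(G)$ contains all but $O(j^2m^{1-\kappa})$ elements of a translate of $[a]\cdot[b]+\{0,1,\dots,j\}$, where $a=\lfloor|P|/3\rfloor$ and $b=\lfloor|Q|/3\rfloor$. By Lemma~\ref{lem:spacing}, $|\M(G)|\gg jm/L(m)$ with an absolute implied constant. For large $j$, this contradicts the hypothesis. Hence, $F$ has at most $16j^3$ edges, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} K. Bringmann and P. Wellnitz, On near-linear-time algorithms for dense subset sum, in \emph{Proceedings of SODA 2021}, 1777--1796.

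\bibitem{CFP21} D. Conlon, J. Fox and H. T. Pham, Subset sums, completeness and colorings, arXiv:2104.14766.

\bibitem{CFP} D. Conlon, J. Fox and H. T. Pham, Homogeneous structures in subset sums and non-averaging sets, arXiv:2311.01416.

\bibitem{E45} P. Erd\H{o}s, On a lemma of Littlewood and Offord, \emph{Bull. Amer. Math. Soc.} \textbf{51} (1945), 898--902.

\bibitem{E55} P. Erd\H{o}s, Some remarks on number theory, \emph{Riveon Lematematika} \textbf{9} (1955), 45--48.

\bibitem{E60} P. Erd\H{o}s, An asymptotic inequality in the theory of numbers, \emph{Vestnik Leningrad. Univ.} \textbf{15} (1960), 41--49.

\bibitem{EH} P. Erd\H{o}s and H. Heilbronn, On the addition of residue classes mod $p$, \emph{Acta Arith.} \textbf{9} (1964), 149--159.

\bibitem{Ford} K. Ford, The distribution of integers with a divisor in a given interval, \emph{Ann. of Math.} \textbf{168} (2008), 367--433.

\bibitem{HR} H. Halberstam and H.-E. Richert, On a result of R. R. Hall, \emph{J. Number Theory} \textbf{11} (1979), 76--89.

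\bibitem{Kan} R. Kannan, Lattice translates of a polytope and the Frobenius problem, \emph{Combinatorica} \textbf{12} (1992), 161--177.

\bibitem{KSSS} M. Kwan, A. Sah, L. Sauermann and M. Sawhney, Anticoncentration in Ramsey graphs and a proof of the Erd\H{o}s--McKay conjecture, \emph{Forum Math. Pi} \textbf{11} (2023), e21.

\bibitem{Lev} V. F. Lev, Consecutive integers in high-multiplicity sumsets, \emph{Acta Math. Hungar.} \textbf{129} (2010), 245--253.

\bibitem{LP} E. Long and L. Ploscaru, A bipartite version of the Erd\H{o}s--McKay conjecture, \emph{Combin. Probab. Comput.} \textbf{32} (2023), 465--477.

\bibitem{NST} B. Narayanan, J. Sahasrabudhe and I. Tomon, The multiplication table problem for bipartite graphs, \emph{Combinatorica} \textbf{37} (2017), 991--1010.

\bibitem{Ols} J. E. Olson, An addition theorem modulo $p$, \emph{J. Combin. Theory} \textbf{5} (1968), 45--52.

\bibitem{Ten} G. Tenenbaum, Sur la probabilit\'e qu'un entier poss\`ede un diviseur dans un intervalle donn\'e, \emph{Compositio Math.} \textbf{51} (1984), 243--263.

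\end{thebibliography}

\end{document}
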